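\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{\bf Non-integrable correction to the amplitude distribution in shallow-water solitary wave trains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the train of solitary waves produced by a long hump of height $A$ in the Su-Gardner (Green-Naghdi) system. We show that the amplitude distribution of El, Grimshaw and Smyth fails to conserve impulse at relative order $A^2$, the first order at which the system is not integrable, and we derive the missing term from Whitham modulation theory. For a hump which breaks at its front foot, this term is an explicit linear transform of Karpman's distribution multiplied by a constant $\gamma$. The transform is universal, with $\gamma=23/27$ for the Su-Gardner system and $\gamma=97/90$ for the full Euler equations. The corrected train has the right impulse and energy, contains the same number of waves, and leaves a shelf behind it. We also show that at this order the amplitudes depend on the shape of the front, so that no rule of Bohr-Sommerfeld type can hold for all humps.
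\end{abstract}

\section{Introduction}

A long hump on shallow water steepens, becomes an undular bore and finally separates into solitary waves ordered by height. When the governing equation is integrable, these heights follow from a linear spectral problem. No such problem is available for the standard fully nonlinear model, the Su-Gardner (SG) system \cite{sg},
\begin{equation}\label{sg}
\eta_t+(\eta u)_x=0,\qquad
u_t+uu_x+\eta_x=\frac{1}{3\eta}\left[\eta^3(u_{xt}+uu_{xx}-u_x^2)\right]_x ,
\end{equation}
where $\eta=1+\zeta$ is the depth and $u$ is the depth-averaged velocity. Its solitary wave of amplitude $a$ is
\begin{equation}\label{sol}
\zeta=a\,\mathrm{sech}^2\frac{\kappa(x-ct)}{2},\qquad c=\sqrt{1+a},\qquad \kappa=\sqrt{\frac{3a}{1+a}} .
\end{equation}
We take the simple-wave initial data
\begin{equation}\label{ic}
\eta=\eta_0(x)=1+\zeta_0(x),\qquad u=2(\sqrt{\eta_0}-1),
\end{equation}
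where $\zeta_0\ge0$ is a single hump of height $A$ and width $w$. The number of solitary waves, $N\sim A^{1/2}w$, is assumed to be large.

For small $A$ the elevation $v=\zeta$ obeys the Korteweg-de Vries (KdV) equation $v_\tau+6vv_X+v_{XXX}=0$, with $X=\sqrt{3/2}\,(x-t)$ and $\tau=\frac14\sqrt{3/2}\,t$. The number of solitons with amplitudes above $2\la$ is then given by Karpman's formula \cite{karp}
\begin{equation}\label{karp}
F(\la)=\frac1\pi\int_{v_0>\la}\sqrt{v_0-\la}\;dX,\qquad v_0=\zeta_0 .
\end{equation}

El, Grimshaw and Smyth \cite{egs} extended (\ref{karp}) to the SG system using the fitting method of El \cite{el}. Their rule needs only the speed $V=3\sqrt\eta-2$ of a simple wave and the frequency of linear waves riding on it,
\begin{equation}\label{Om}
\Omega(\eta,k)=k\left[2(\sqrt\eta-1)+\sqrt\eta\,s(k\eta)\right],\qquad s(q)=(1+q^2/3)^{-1/2}.
\end{equation}
If their two characteristic integrals are joined through $k=0$, the rule reads
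\begin{equation}\label{rule}
\frac{dk}{d\eta}=\frac{\prt_\eta\Omega}{V-\prt_k\Omega},\qquad k^2\big|_{\eta=1}=-\kappa^2,\qquad
\N_0=\frac1{2\pi}\int_{k^2>0}k(\eta_0(x))\,dx .
\end{equation}
Here $\N_0$ is the predicted number of waves higher than the one whose tails decay at the rate $\kappa$. The same rule can be written down for the full Euler equations by taking $s=(\tanh q/q)^{1/2}$.

The rule (\ref{rule}) has since been applied to viscous fluid conduits by Maiden {\em et al} \cite{maiden}, and developed by Kamchatnov \cite{kam20,kam23} into a generalised Bohr-Sommerfeld quantisation. It is exact for the KdV equation, but elsewhere it rests on the assumption that the two edges of a bore are linked as in the integrable case. Congy {\em et al} \cite{congy} found the exact law for one SG solitary wave crossing a simple wave, and showed that the fitting method departs from it at third order in amplitude. That law does not determine the train, whose waves are created inside the bore and interact there. To our knowledge the effect of non-integrability on the distribution has not been calculated.

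In this paper we show that the number of waves with amplitudes above $a$ is
\begin{equation}\label{main}
\N(a)=\N_0(a)+\gamma\,\C(a/2)+O(A^3N),\qquad
\gamma_{\rm SG}=\frac{23}{27},\quad \gamma_{\rm Euler}=\frac{97}{90},
\end{equation}
at fixed $a/A$, where $\C=O(A^2N)$ is the linear transform of $F$ given in (\ref{C}) below. Rather than work at the edges of the bore, we integrate the rate of change of the KdV spectrum over its whole history. The closest earlier calculation is that of Hiraoka and Kodama \cite{hk}, who used Kodama's normal form \cite{kod} and soliton perturbation theory to find the amplitude shifts in a collision of two solitary waves. We use the same normal form, with $N\gg1$ waves.

Our analysis is formal, in the sense usual in modulation theory. As in \cite{egs}, we assume that the Whitham equations describe the bore, and we then expand their solution in $A$. We do not prove error estimates for (\ref{sg}), nor do we claim that (\ref{main}) is exact at finite amplitude. The explicit form of $\C$ is for humps which break at the front foot and generate a single-phase bore. This is the class treated analytically in \cite{egs}, and it includes the rectangular box. Section 3.5 shows that some restriction on the front is unavoidable.

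\section{Amplitude distribution for a perturbed KdV equation}

\subsection{Spectral integrals of the modulation system}

We begin with the model
\begin{equation}\label{model}
v_\tau+6vv_X+v_{XXX}+\mu v_{7X}=0,\qquad |\mu|A^2\ll1,
\end{equation}
with $v(X,0)=v_0(X)$. It will be shown in Section 3 that this contains the whole non-integrable effect at the order we need. Its Hamiltonian is $\int(v^3-\frac12v_X^2-\frac12\mu v_{XXX}^2)\,dX$.

For a periodic wave let $k$ be the number of crests per unit length, $M=\overline v$ and $J=(\overline{v^2}-M^2)/2k$, where a bar denotes the period average. In these variables the modulation system is \cite{wh,hayes,bmr}
\begin{equation}\label{ham}
k_\tau+(h_J)_X=0,\qquad J_\tau+(h_k)_X=0,\qquad M_\tau+(h_M)_X=0,
\end{equation}
where $h(k,J,M)$ is the mean energy density. A travelling wave is a critical point of the energy at fixed $k,J,M$. Hence $h=h_0+\mu h_1+O(\mu^2)$, where $h_1=-\frac12\overline{v_{XXX}^2}$ is evaluated on the KdV cnoidal wave.

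We recall the standard description of that wave \cite{wh,ffm}. With Riemann invariants $r_1\le r_2\le r_3$,
\begin{equation}\label{cn}
v=r_1+r_2+r_3-2\xi,\qquad \xi_X^2=4R(\xi),\qquad R(\xi)=\prod_i(\xi-r_i),
\end{equation}
where $r_1\le\xi\le r_2$. We put
\begin{equation}\label{al}
\alpha=\overline\xi=r_3-(r_3-r_1)\frac{E(m)}{K(m)},\qquad m=\frac{r_2-r_1}{r_3-r_1},\qquad b_i=r_i-\alpha,
\end{equation}
where $K$ and $E$ are the complete elliptic integrals. With $\Pi_i=R'(r_i)$ and $\prt_i=\prt/\prt r_i$,
\begin{equation}\label{der}
\prt_i\ln k=\frac{b_i}{2\Pi_i},\qquad \prt_i\alpha=\frac12-\frac{b_i^2}{2\Pi_i}.
\end{equation}
For any function $\varphi(r_1,r_2,r_3)$ we write
\begin{equation}\label{w}
w_i[\varphi]=\frac{\prt_i(k\varphi)}{\prt_ik}=\varphi+\frac{2\Pi_i}{b_i}\,\prt_i\varphi .
\end{equation}
The KdV characteristic speeds are $V_i=w_i[2(r_1+r_2+r_3)]$. For $\mu\ne0$ we keep the $r_i$ as coordinates, related to $k,J,M$ by the KdV formulae.

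The operator $\prt_X^2+v$ has the finite band $r_2\le\la\le r_3$, in which its local density of states is $(\la-\xi(X))/(2\pi\sqrt{|R(\la)|})$. We take a smooth function $\chi(\la)$ vanishing near $\la=0$. Since $r_1$ will be zero to leading order, the mean density of $\mathrm{Tr}\,\chi(\prt_X^2+v)$ is
\begin{equation}\label{rho}
\rho=\frac1{2\pi}\int_{r_2}^{r_3}\frac{\chi(\la)(\la-\alpha)}{\sqrt{|R(\la)|}}\,d\la .
\end{equation}
At $\tau=0$ we have $\int\rho\,dX=\int\chi'F\,d\la$. As $\tau\to\infty$ the same integral tends to $\sum_n\chi(\la_n)$, where a solitary wave is labelled by $\la$ through its momentum
\begin{equation}\label{P}
P=\tfrac12\int v^2\,dX=\tfrac83\la^{3/2}.
\end{equation}
If the final number of waves with labels above $\la$ is $F+\mu F_1$, the total change of $\int\rho\,dX$ is therefore $\mu\int\chi'F_1\,d\la$.

To find the rate of change, consider the system obtained from (\ref{ham}) by replacing $h$ with $\rho$. Since $\rho$ is a conserved density when $\mu=0$, this system commutes with the KdV modulation system, and so it is diagonal in the $r_i$. The variational derivative of the trace is the integral of $\chi'$ against the local density of states. By (\ref{cn}) this is an affine function of $v$, with slope
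\begin{equation}\label{phi}
\varphi_\chi=\frac1{4\pi}\int_{r_2}^{r_3}\frac{\chi'(\la)\,d\la}{\sqrt{|R(\la)|}} .
\end{equation}
Thus $\rho_J=k\varphi_\chi$, and the first equation of the system shows that its speeds are $w_i[\varphi_\chi]$. Now (\ref{ham}) and one integration by parts give
\begin{align}
\frac{d}{d\tau}\int\rho\,dX
&=\mu\int\left[h_{1k}(\rho_J)_X+h_{1J}(\rho_k)_X+h_{1M}(\rho_M)_X\right]dX\nonumber\\
&=\mu\int\sum_iw_i[\varphi_\chi]\,\prt_ih_1\,\prt_Xr_i\,dX .\label{rate}
\end{align}
The edges of the bore contribute nothing. Indeed, the boundary term $\rho_kh_{1J}+\rho_Jh_{1k}+\rho_Mh_{1M}$ vanishes at the linear edge $J=0$, where $\rho_k=h_1=0$, and at the soliton edge $k=0$, where $\rho_J=h_1=0$. To first order in $\mu$, the right-hand side of (\ref{rate}) can be evaluated on the KdV modulation solution.

\subsection{Integration in the hodograph plane}

For a hump breaking at its foot, the KdV solution is the quasi-simple wave of Gurevich, Krylov and Mazur \cite{gkm}, in which $r_1\equiv0$. From here on we set $r_1=0$ and write
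\begin{equation}\label{not}
\Delta=r_3-r_2,\quad \sigma=r_2r_3,\quad p=\Delta^2+\sigma,\quad Q=r_3b_2+r_2b_3>0 .
\end{equation}
Then (\ref{w}) gives
\begin{equation}\label{L}
w_3[\varphi]-w_2[\varphi]=\frac{2\Delta}{b_2b_3}\,L\varphi,\qquad
L=\sigma(\prt_2+\prt_3)-\alpha(r_2\prt_2+r_3\prt_3),
\end{equation}
and in particular $V_3-V_2=4\Delta Q/(b_2b_3)$. The measure $d\nu/\sqrt{|(\nu-r_2)(\nu-r_3)|}$ is invariant under simultaneous translations and dilations of $\nu,r_2,r_3$. Hence, for integrals over $(r_2,r_3)$ or $(r_3,\infty)$,
\begin{equation}\label{Lint}
L\int\frac{f(\nu)\,d\nu}{\sqrt{|(\nu-r_2)(\nu-r_3)|}}=\int\frac{(\sigma-\alpha\nu)f'(\nu)\,d\nu}{\sqrt{|(\nu-r_2)(\nu-r_3)|}} .
\end{equation}
Such integrals solve the Euler-Poisson equation $2\Delta\,\prt_2\prt_3\varphi=\prt_3\varphi-\prt_2\varphi$. For any solution of it, the $w_i[\varphi]$ satisfy Tsarev's relations \cite{tsarev,gke}
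\begin{equation}\label{ts}
\prt_3w_2=\Gamma_2(w_3-w_2),\qquad \prt_2w_3=\Gamma_3(w_2-w_3),
\end{equation}
with
\[
\Gamma_2=\frac{\prt_3V_2}{V_3-V_2}=-\frac{\alpha b_3}{2r_3\Delta\,b_2},\qquad
\Gamma_3=\frac{\prt_2V_3}{V_2-V_3}=\frac{\alpha b_2}{2r_2\Delta\,b_3}.
\]

We use the following known form of the solution \cite{gkm,gke,eg}. The characteristic $r_3=A$ divides the bore into two parts, fed by the front slope $X=X^+(v_0)$ and the back slope $X=X^-(v_0)$ of the hump. Each part is mapped one-to-one onto the triangle $0<r_2<r_3<A$, and is given by
\begin{equation}\label{hod}
X-V_i\tau=w_i[\varphi^\pm],\qquad i=2,3 .
\end{equation}
Here $\varphi^\pm$ solve the Euler-Poisson equation, agree on $r_3=A$, and satisfy $\varphi^\pm+2r_3\prt_3\varphi^\pm=X^\pm(r_3)$ on $r_2=0$. A box is obtained as a limit. Thus each pair $(r_2,r_3)$ occurs twice, at the times $\tau^\pm=-L\varphi^\pm/2Q$.

Only the difference of the two solutions will be needed. It is
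\begin{equation}\label{Psi}
\Psi=\varphi^--\varphi^+=\int_{r_3}^A\frac{F(\nu)\,d\nu}{\sqrt{\nu(\nu-r_2)(\nu-r_3)}} .
\end{equation}
Indeed, this vanishes on $r_3=A$. On $r_2=0$, substitution of (\ref{karp}) gives $\Psi=\int_{v_0>r_3}(\sqrt{v_0/r_3}-1)\,dX$, so that $\Psi+2r_3\prt_3\Psi=X^--X^+$, as required. By (\ref{Lint}) the interval between the two occurrences is
\begin{equation}\label{T}
T=\tau^--\tau^+=-\frac1{2Q}\int_{r_3}^A\left(\frac{F(\nu)}{\sqrt\nu}\right)'\frac{(\sigma-\alpha\nu)\,d\nu}{\sqrt{(\nu-r_2)(\nu-r_3)}} .
\end{equation}

At a fixed time, as $X$ increases, the point $(r_2,r_3)$ ascends the axis $r_2=0$ and then crosses the triangle to the diagonal. We close this path along the diagonal, where $h_1=0$ and $w_2=w_3$, so that the integrand of (\ref{rate}) vanishes. The closed path runs clockwise round the set $\tau^+<\tau<\tau^-$. By (\ref{ts}),
\[
\prt_2(w_3\prt_3h_1)-\prt_3(w_2\prt_2h_1)=(w_3-w_2)Dh_1,\qquad
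D=\prt_2\prt_3-\Gamma_2\prt_2-\Gamma_3\prt_3 .
\]
We apply Green's theorem to (\ref{rate}) and integrate over $0<\tau<\infty$. Each point of the triangle is enclosed for the time $T$, and so
\begin{equation}\label{green}
\int\chi'F_1\,d\la=-\iint\frac{2\Delta\,T}{b_2b_3}\,L\varphi_\chi\;Dh_1\;dr_2\,dr_3 .
\end{equation}
The integral converges at the diagonal, where $T$ and $1/b_{2,3}$ grow only logarithmically.

It remains to calculate $Dh_1$. On the cnoidal wave $v_{XXX}=4(3\xi-r_2-r_3)v_X$ and $v_X^2=16R(\xi)$. The moments of $\xi$ reduce to $\alpha$ through the identities $\overline{2n\xi^{n-1}R+\xi^nR'}=0$, and we find
\begin{equation}\label{h1}
h_1=-128\,\overline{(3\xi-r_2-r_3)^2R(\xi)}=-\frac{128}{15}\left[r_2^4r_3+r_2r_3^4-2p^2\alpha\right].
\end{equation}
Equations (\ref{der}) give $D\alpha=-(\Gamma_2+\Gamma_3)/2$, and therefore
\[
D(p^2\alpha)=\alpha\,Dp^2-\tfrac12p^2(\Gamma_2+\Gamma_3)+\prt_2p^2\,\prt_3\alpha+\prt_3p^2\,\prt_2\alpha .
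\]
Over a common denominator the poles at $\Delta=0$ cancel, leaving
\begin{equation}\label{G}
Dh_1=-\frac{64}5\,\alpha G,\qquad G=8\sigma+18\Delta^2+\frac{\Delta^2(3p\alpha^2-\sigma^2)}{\sigma b_2b_3}.
\end{equation}
As a check, for $r_2\to0$ we have $\alpha\sim b_2\sim r_2/2$ and $G\to\frac{35}2r_3^2$. The resulting value $Dh_1\sim-112\,r_2r_3^2$ also follows directly from the linear-wave limit $h_1\sim-16\,r_2^2r_3^3$.

Finally, we evaluate $L\varphi_\chi$ from (\ref{Lint}) with $f=\chi'/(4\pi\sqrt\la)$, insert it in (\ref{green}) and integrate by parts in $\la$. Since $\chi$ is arbitrary,
\begin{equation}\label{F1}
F_1=-\frac{32}{5\pi\sqrt\la}\,\frac{dW}{d\la},\qquad
W(\la)=\int_0^\la\!dr_2\int_\la^A\!dr_3\,\frac{\Delta\,\alpha\,G\,T\,(\sigma-\alpha\la)}{b_2b_3\sqrt{(\la-r_2)(r_3-\la)}} .
\end{equation}

\subsection{Corrected distribution function}

To compare (\ref{F1}) with the rule (\ref{rule}) we must label the waves by their decay rate. The limit $k\to0$ of $h/k$ gives the energy of a solitary wave, and hence its speed:
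\begin{equation}\label{e}
e=\tfrac{32}5\la^{5/2}-\tfrac{512}{15}\mu\la^{9/2},\qquad \frac{de}{dP}=4\la-\tfrac{192}5\mu\la^3 .
\end{equation}
A tail decaying at the rate $\kappa$ in $X$ moves with the speed $\kappa^2+\mu\kappa^6$. Hence $\Lambda\equiv\kappa^2/4=\la-\frac{128}5\mu\la^3$, and the number of waves above a given $\Lambda$ is
\begin{equation}\label{Ntrue}
\N=F(\Lambda)+\mu\left[\tfrac{128}5\Lambda^3F'(\Lambda)+F_1(\Lambda)\right].
\end{equation}
On the other hand, we can apply (\ref{rule}) to (\ref{model}), with $k$ now the usual wavenumber, $\Omega=6vk-k^3-\mu k^7$ and $V=6v$. Then $k^2+\frac79\mu k^6-4v$ is constant, so that
\[
k^2=4(v-\Lambda)-\tfrac{448}9\mu\left[(v-\Lambda)^3+\Lambda^3\right],
\]
\begin{equation}\label{Nfit}
\N_0=F(\Lambda)+\mu\left[\tfrac{112}9\Lambda^3F'(\Lambda)-\tfrac{70}3\int_\Lambda^A(\nu-\Lambda)F(\nu)\,d\nu\right].
\end{equation}
Subtracting, and putting $\gamma=-112\mu/9$, we obtain $\N-\N_0=\gamma\,\C$ with
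\begin{equation}\label{C}
\boxed{\ \C(\la)=-\frac{37}{35}\la^3F'(\la)-\frac{15}8\int_\la^A(\nu-\la)F(\nu)\,d\nu+\frac{18}{35\pi\sqrt\la}\,\frac{dW}{d\la}\ }
\end{equation}
Here $W$ is given by (\ref{F1}), (\ref{G}) and (\ref{T}). Thus $\C$ is obtained from Karpman's function by quadratures.

Two moments of $\C$ can be found exactly, using
\begin{equation}\label{mel}
\int_0^A\la^{n-1}F\,d\la=\frac{\mathrm B(n,3/2)}{\pi}\int v_0^{n+1/2}\,dX ,
\end{equation}
where $\mathrm B$ is the beta function. Powers of $\la$ may be used for $\chi$, because $W=O(\la^{3/2})$ as $\la\to0$ (see Section 3.3).

For $\chi=\frac83\la^{3/2}$ we have $\varphi_\chi=1$, and (\ref{green}) vanishes. The solitary waves therefore carry all the momentum to first order in $\mu$. The first two terms of (\ref{C}) contribute $\frac{37}{64}-\frac5{64}$, so that
\begin{equation}\label{sum1}
\int_0^A\C\;d\left(\tfrac83\la^{3/2}\right)=\frac12\int v_0^4\,dX .
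\end{equation}
For $\chi=\frac{32}5\la^{5/2}$ we have $w_i=V_i$, and the right-hand side of (\ref{rate}) is $-\mu\frac{d}{d\tau}\int h_1dX$. Hence $\int\chi'F_1d\la=\frac{512}{15}\sum\la_n^{9/2}=\frac{21}5\int v_0^5dX$. The three terms of (\ref{C}) contribute $\frac{333}{160}-\frac3{32}-\frac{27}{80}$, so that
\begin{equation}\label{sum2}
\int_0^A\C\;d\left(\tfrac{32}5\la^{5/2}\right)=\frac{33}{20}\int v_0^5\,dX .
\end{equation}

\section{Solitary wave trains in the Su-Gardner and Euler equations}

\subsection{Reduction to the normal form}

Let $U$ be the $x$-derivative of the velocity potential evaluated on the free surface. For the SG system $U=u-(\eta^3u_x)_x/3\eta$. Both systems have the form
\[
\zeta_t+(\delta\En/\delta U)_x=0,\qquad U_t+(\delta\En/\delta\zeta)_x=0,
\]
where $\En$ is the energy, and both conserve the impulse $I=\int\zeta U\,dx$.

We give $\zeta$ and $U$ the weight 2 and $\prt_x$ the weight 1. For $z_\pm=(\zeta\pm U)/2$ the long-wave expansion takes the form $(\prt_t\pm\prt_x)z_\pm=\prt_xf_\pm(z_+,z_-)$, where $f_\pm$ are series of differential polynomials of even weight, starting at weight 4. Following the slaving method (see, for instance, Gallone, Ponno and Rink \cite{gpr}), we seek $z_-=S_4[z_+]+S_6[z_+]$, where subscripts denote weights.

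At weight 5 we find $-2S_4=f_{-,4}(z_+,0)$, which is a combination of $z_+^2$ and $\prt_x^2z_+$. At weight 7 the only term which is not manifestly an $x$-derivative is a multiple of $z_+\prt_xf_{+,4}(z_+,0)$. This is a derivative as well, since the KdV equation conserves momentum, and so $S_6$ exists. The residual has weight 9. It drives a left-going wave of height $O(A^4)$, which enters the equation for $z_+$ only at weight 11. The data (\ref{ic}) satisfy the slaving relation to this accuracy as $N\to\infty$. Thus $z_+$ obeys the KdV equation perturbed by differential polynomials of weights 7 and 9.

We now use the following result of Hiraoka and Kodama \cite[Proposition 3.1 and Lemma 5.1]{hk}; see also Bambusi \cite{bam} for water waves. Up to terms of weight 11, any such equation is transformed into
\begin{equation}\label{nf}
v_\tau+K_3[v]+\beta_1K_5[v]+\beta_2K_7[v]+\mathcal R[v]=0,
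\end{equation}
where the $K_j$ are the flows of the KdV hierarchy. The transformation is a near-identity Lie transformation, generated by local monomials of weights 4 and 6 and by
\begin{equation}\label{nonloc}
v_X\prt_X^{-1}v,\qquad v_X\prt_X^{-1}v^2,\qquad K_3[v]\,\prt_X^{-1}v .
\end{equation}
The remainder $\mathcal R$, of weight 9, is restricted only by the value of one linear functional. This functional vanishes on $K_7$ and equals $-560$ on $v_{7X}$. We may therefore take $\mathcal R=\mu v_{7X}$ for some constant $\mu$.

The coefficients of the transformation will not be needed, because it changes neither $\N$ nor $\N_0$ as functions of $\kappa$. For $\N$ this holds because it maps a solitary wave to a solitary wave with the same decay rate.

For $\N_0$, note that the differential equation in (\ref{rule}) states that $k\,dx-\Omega\,dt=d\theta$ is exact on a simple wave. Thus $\theta$ is the phase of a short-wave solution of the linearised equations, and $2\pi\N_0$ is its increment between the two characteristics on which $d\theta=0$. The transformation maps such solutions to such solutions. Its local terms alter their amplitude and rename the background, but leave the phase unchanged. The terms (\ref{nonloc}) are displacements of $X$ and $\tau$ by multiples of $\int v\,dX$ and $\int v^2dX$. On a simple wave the gradients of these displacements are functions of $v$ which vanish at $v=0$. Hence the new wavenumber is again a function of the background, with the same value at $v=0$, and the phase increment is the same. The invariance of $\N_0$ is checked independently in Section 3.2.

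The flows $K_5$ and $K_7$ conserve $\int\rho\,dX$, preserve the soliton profiles, and leave the solution $k^2=4(v-\Lambda)$ of (\ref{rule}) unchanged. They alter the modulation solution in (\ref{rate}) by a relative amount $O(A)$, as does the difference between $v_0$ and $\zeta_0$. Both effects are of the next order in $\N-\N_0$. Section 2 therefore gives (\ref{main}), with a constant $\gamma$ which depends only on the system.

\subsection{Conserved quantities and the value of $\gamma$}

We have seen that the solitary waves carry all the momentum of the normal form to first order in $\mu$. The left-going wave has height $O(A^4)$ and length $O(w/A)$, and its contribution is negligible. Hence the true train carries the initial impulse with an error $o(A^4w)$, and similarly carries $\En-I$ with an error $o(A^5w)$.

To leading order $I=\int\zeta^2dx$, while $\En-I$ is $\frac12\sqrt{2/3}$ times the KdV energy. By (\ref{sum1}) and (\ref{sum2}), the train described by $\N_0$ must then fall short of the initial values of $I$ and $\En-I$ by
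\begin{equation}\label{def}
\gamma\int\zeta_0^4\,dx\qquad\hbox{and}\qquad\frac{33}{40}\,\gamma\int\zeta_0^5\,dx
\end{equation}
respectively. We now calculate both deficits directly. The first determines $\gamma$, and the second provides a check.

With $s$ as the unknown and $g=d(qs)/dq$, the rule (\ref{rule}) integrates to
\begin{equation}\label{y}
\ln\eta=y(c)-y(s),\qquad \frac{dy}{ds}=\frac{2(1-g)}{(s-g)(4-s)},\qquad y(1)=0,
\end{equation}
where $c=s(i\kappa)$ is the speed of the solitary wave. For the SG system $g=s^3$, and this is the integral found in \cite{egs}.

Along the family of solitary waves $d\En=c\,dI$. For the SG wave (\ref{sol}) the energy density is $c^2\zeta^2/\eta$, whence
\begin{equation}\label{Isg}
\En=\frac{4c^2}{\sqrt3}\left(c\sqrt{c^2-1}-\cosh^{-1}c\right),\qquad
\frac{dI}{dc}=\frac8{\sqrt3}\left(2c\sqrt{c^2-1}-\cosh^{-1}c\right).
\end{equation}
For the Euler equations, the third-order solution of Grimshaw \cite{grim} and Fenton \cite{fen} has
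\[
Z\equiv c^2-1=a-\frac{a^2}{20}-\frac{3a^3}{70}+\dots,\qquad
\int\zeta\,dx=\frac{4\sqrt a}{\sqrt3}\left(1+\frac{3a}8-\frac{897a^2}{3200}+\dots\right).
\]
The kinetic energy is exactly $cI/2$ and the potential energy is exactly $\frac13Z\int\zeta\,dx$ (Longuet-Higgins \cite{lh}). Together with $d\En=c\,dI$ these relations give
\begin{equation}\label{Ieu}
I=\frac{8c}{3\sqrt3}\,Z^{3/2}\left(1-\frac Z5-\frac{3Z^2}{35}+\dots\right).
\end{equation}

We now write $y$ for $y(c)$, and put $\ell=\ln\eta_0(x)$ and $Y=\ell-y$. Expansion of (\ref{y})--(\ref{Ieu}) yields
\begin{gather*}
c-1=y\,(1+c_1y+c_2y^2+\dots),\qquad k\eta_0=\sqrt{6Y}\,(1+k_1Y+k_2Y^2+\dots),\\
\frac{dI}{dy}=\frac{8\sqrt{6y}}3\,(1+i_1y+i_2y^2+\dots),
\end{gather*}
with the coefficients
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cccccc}
&c_1&c_2&k_1&k_2&i_1&i_2\\\hline
\hbox{SG}&\frac1{12}&-\frac{35}{216}&\frac{17}{24}&\frac{1877}{3456}&\frac{67}{24}&\frac{10561}{17280}\\
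\hbox{Euler}&\frac3{20}&-\frac{127}{504}&\frac78&\frac{4907}{5760}&\frac{21}8&-\frac{17633}{28800}
\end{array}
\]
The impulse of the train $\N_0$ is $\int\N_0\,dI$. Its density per unit length of the initial hump is
\begin{equation}\label{dens}
\frac1{2\pi}\int_0^\ell k\,\frac{dI}{dy}\,dy=\frac{\ell^2}{\eta_0}\left[1+\frac{k_1+i_1}2\,\ell+\frac{5(k_2+i_2)+3k_1i_1}{16}\,\ell^2+\dots\right],
\end{equation}
whereas the actual initial density is
\[
2(\eta_0-1)(\sqrt{\eta_0}-1)=\frac{\ell^2}{\eta_0}\left[1+\frac74\,\ell+\frac{19}{12}\,\ell^2+\dots\right].
\]
The first two terms agree for both systems. The third coefficient in (\ref{dens}) is $79/108$ for the SG system and $91/180$ for the Euler equations. Therefore
\begin{equation}\label{gam}
\gamma_{\rm SG}=\frac{19}{12}-\frac{79}{108}=\frac{23}{27},\qquad
\gamma_{\rm Euler}=\frac{19}{12}-\frac{91}{180}=\frac{97}{90}.
\end{equation}
This completes the derivation of (\ref{main}). The deficit itself was found without the normal form or Section 2. It shows that (\ref{rule}) is incompatible with the assumption, made in \cite{egs}, that the hump is wholly converted into solitary waves.

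For $\En-I$ we insert the factor $c-1$ in the integral (\ref{dens}), and obtain
\[
\frac{\ell^3}{2\eta_0}\left[1+\frac{33}{16}\,\ell+\frac{7(i_2+i_1c_1+c_2)+3k_1(i_1+c_1)+3k_2}{16}\,\ell^2+\dots\right].
\]
The last coefficient is $563/720$ for the SG system and $491/1200$ for the Euler equations. The initial density $\frac12(\sqrt{\eta_0}-1)^3(5\sqrt{\eta_0}+3)$ has the same expansion, but with last coefficient $35/16$. The differences are
\[
\frac{253}{180}=\frac{33}{20}\cdot\frac{23}{27},\qquad \frac{1067}{600}=\frac{33}{20}\cdot\frac{97}{90},
\]
exactly as (\ref{def}) requires. Thus one value of $\gamma$ restores both conservation laws.

\subsection{Number of waves and amplitude of the leading wave}

As $\la\to0$, the limits noted after (\ref{G}) give
\[
W\sim\frac{70}3\,\la^{3/2}\int_0^Ar^{5/2}\,T(0,r)\,dr .
\]
From (\ref{T}),
\[
T(0,r)=-\frac1{3r}\int_r^A\left(\frac F{\sqrt\nu}\right)'\frac{(r-\nu/2)\,d\nu}{\sqrt{\nu(\nu-r)}},\qquad
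\int_0^Ar^{5/2}\,T(0,r)\,dr=\frac{5\pi}{48}\int_0^A\nu F\,d\nu .
\]
The last two terms of (\ref{C}) then cancel, so that $\C(0)=0$. The total number of waves in the train is therefore given correctly by (\ref{rule}) at this order, and the correction only changes their heights.

If $a_n^{(0)}$ is the amplitude which (\ref{rule}) assigns to the $n$-th wave and $F(\la_n)=n$, then (\ref{main}) can be written as
\begin{equation}\label{an}
a_n=a_n^{(0)}+2\gamma\,\frac{\C(\la_n)}{|F'(\la_n)|}+O(A^4).
\end{equation}
This form also covers the leading wave. Near a parabolic maximum $F\sim f_0(A-\la)$, and (\ref{T}) gives $T\sim f_0b_2\sqrt{A(A-r_3)}/(Q\sqrt\Delta)$. Hence $W\sim\frac\pi2f_0A^{7/2}\J_1(A-\la)$, where
\begin{equation}\label{J1}
\J_1=\int_0^1\frac{\alpha\,b_2\,G}{b_3\,Q}\,dm\approx1.91 .
\end{equation}
Here and below, integrands in $m$ are taken at $r_2=m$, $r_3=1$. The largest amplitude is then
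\begin{equation}\label{am}
a_{\max}=a^{(0)}_{\max}+\frac{2\gamma}{35}\,(37-9\J_1)A^3+\dots
\end{equation}
Putting $y=\ln(1+A)$ in the series for $c$ gives $a^{(0)}_{\max}$, and we find
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{lll}
\hbox{SG:}&a^{(0)}_{\max}=2A+\frac16A^2-\frac{71}{108}A^3,\quad&a_{\max}\approx2A+\frac16A^2+0.31A^3,\\
\hbox{Euler:}&a^{(0)}_{\max}=2A+\frac12A^2-\frac{71}{180}A^3,&a_{\max}\approx2A+\frac12A^2+0.83A^3 .
\end{array}
\]
In both cases the correction reverses the sign of the cubic term.

\subsection{The shelf}

The solitary waves do not carry all the mass. Integrating the travelling wave equation for (\ref{model}) gives $(de/dP)\int v\,dX=6P$. By (\ref{e}), one wave therefore has the mass $4\sqrt\la+\frac{192}5\mu\la^{5/2}$. Summed over the distribution $F$, these two terms give $\int v_0\,dX$ and $6\mu\int v_0^3\,dX$.

The contribution of $F_1$ follows from (\ref{green}) with $\chi=4\sqrt\la$, for which $\varphi_\chi=1/(2\sqrt\sigma)$ and $L\varphi_\chi=-(b_2+b_3)/(4\sqrt\sigma)$. We put $r_2=mr_3$ and use (\ref{T}) and (\ref{mel}) to obtain
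\[
\int_0^Ar_3^3\,T\,dr_3=\frac{3(mY_3-\alpha Y_2)}{32\,Q}\int v_0^3\,dX,\qquad
Y_j=\int_0^1\frac{z^j\,dz}{\sqrt{(1-z)(1-mz)}} .
\]
This contribution is then $-\frac35\mu\J_2\int v_0^3\,dX$, where
\begin{equation}\label{J2}
\J_2=\int_0^1\frac{(1-m)\,\alpha\,G\,(b_2+b_3)(mY_3-\alpha Y_2)}{\sqrt m\;b_2b_3\,Q}\,dm\approx6.4 .
\end{equation}
Since $\int v\,dX$ is conserved, a right-going remainder is left behind the train. Its mass is
\begin{equation}\label{shelf}
\frac{27}{560}\,(10-\J_2)\,\gamma\int\zeta_0^3\,dx\approx0.17\,\gamma\int\zeta_0^3\,dx ,
\end{equation}
and it has no momentum at this order. It is the analogue of the shelf behind a single perturbed soliton (Karpman and Maslov \cite{km}). As its mass is positive, we expect it to produce further solitary waves at much later times, with amplitudes $O(A^3)$. These would lie outside the range of (\ref{main}), and we have not calculated them.

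The decimal values in (\ref{J1}) and (\ref{J2}) were obtained by hand, using Simpson's rule and tabulated $K$ and $E$, with the endpoints treated separately. Sample values are
\[
\begin{array}{l|ccccc}
m&0.1&0.3&0.5&0.7&0.9\\\hline
\hbox{integrand of }\J_1&0.271&0.725&1.185&1.995&4.531\\
\sqrt m\times\hbox{integrand of }\J_2&3.93&3.08&2.50&2.21&1.88
\end{array}
\]
The same quadrature, applied to (\ref{green}) with $\chi=\frac{32}5\la^{5/2}$, reproduces the exact coefficient $21/5$ to about $0.1\%$. Formulae (\ref{main}), (\ref{C}) and (\ref{gam}) do not depend on these decimals.

\subsection{Dependence on the shape of the front}

A rule such as (\ref{rule}) depends on the hump only through the widths of its level sets. We now show that the true train does not. Consider a narrow hump of height $A-A_1$, of the class treated above, standing on a long plateau of height $A_1$. Let the front of the plateau be so gentle that the leading wave descends it before it breaks.

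Equation (\ref{model}) is Galilean invariant, so fission on the plateau is described by Section 2. By (\ref{F1}) and the limit of $W$ found in Section 3.3, it shifts the largest $\la$ by $\frac{16}5\mu\J_1(A-A_1)^3$.

During the descent over the mean level $\overline v$, the solitary wave moves as a particle with Hamiltonian $6\overline vP+e(P)$ \cite{bmr}. Here $P$ and $e$ are given by (\ref{P}) and (\ref{e}) with $\la$ replaced by $\beta=\la-\overline v$. Along its path $\dot P=-6P\overline v_X$ and $\dot{\overline v}=e'(P)\overline v_X$, so that $de+6P\,d\overline v=0$. This gives $d\la=\frac{48}5\mu\beta^2d\beta$, and hence a further shift $\frac{16}5\mu[A^3-(A-A_1)^3]$. Adding the two shifts and using (\ref{Ntrue}) and (\ref{Nfit}), we obtain
\begin{equation}\label{shape}
a_{\max}=a_{\max}^{(0)}+\frac{2\gamma}{35}\left[28A^3-9(\J_1-1)(A-A_1)^3\right]+\dots
\end{equation}
As $A_1\to A$ this becomes the problem of one solitary wave crossing a simple wave. For the SG system (\ref{shape}) then gives $a_{\max}=2A+\frac16A^2+\frac{127}{180}A^3$. This is the inverse of the series $A=\frac12a-\frac1{48}a^2-\frac{61}{1440}a^3$ obtained from the exact invariant by Congy {\em et al} \cite{congy}, which is a further check on $\gamma$.

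Now slide the level sets of this profile horizontally, so that it has a steep front breaking at the foot. The function $\N_0$ is unchanged. The leading amplitude becomes (\ref{am}), since it is determined by the solution ahead of the fastest characteristic $r_3=A$ and does not depend on the back slope. But (\ref{am}) is the case $A_1=0$ of (\ref{shape}), and $\J_1\ne1$. The two humps therefore produce different trains, and no formula involving only the widths of the level sets can be correct at this order for both.

For a general single-phase hump, such as the $\mathrm{sech}^2$ profile simulated in \cite{egs}, the correction is still the time integral of (\ref{rate}), with the band $\la<r_1$ included in $\rho$. The constants (\ref{gam}) are unchanged, but the reduction to (\ref{C}) is no longer available.

\section{Conclusions}

We have obtained the amplitude distribution in a shallow-water solitary wave train through the first order at which integrability is lost. The distribution of \cite{egs} is correct at the KdV order and at the next one, but its train lacks the impulse $\frac{23}{27}\int\zeta_0^4\,dx$. The term (\ref{C}) restores both the impulse and the energy. It raises the leading wave and leaves the number of waves unchanged. This is in keeping with the simulations in \cite{egs}, where the number was predicted more accurately than the largest amplitude, although those simulations used other profiles and moderate $N$ and are not a test of (\ref{C}).

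The function $\C$ does not depend on the system. For another conservative long-wave model with the normal form (\ref{nf}), only $\gamma$ has to be found, and it follows from the linear dispersion relation and the impulse of the solitary wave. We have done this for the full Euler equations. At finite amplitude the problem remains open, and (\ref{shape}) shows that its solution must involve the shape of the front.

\end{document}
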